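\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hcentering, hscale=0.7, vscale=0.79]{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{obs}[lemma]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\compl}{\mathbb{C}}
\newcommand{\quats}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\defemph}[1]{\textbf{#1}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\mat}{\mathbf{M}}
\DeclareMathOperator{\enmo}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RC}{\mathcal{RC}}

\begin{document}

\title[Realization cones: a short proof]{A short proof of the
  structure theorem \\ for realization cones}
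\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Ladisch proved that the realization cone of an abstract regular
  polytope, and more generally of a finite transitive $G$-set,
  is a direct product of cones of positive semi-definite hermitian
  matrices over $\reals$, $\compl$ or $\quats$.
  We give a shorter proof.
  The standard inner product on the permutation module is discarded
  in favour of one for which adjoints are conjugate transposes by
  construction.
  The theorem then follows from Schur's lemma and one square root,
  without central idempotents and without decomposing any given
  euclidean space orthogonally into simple modules.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the \emph{realization cone}, introduced by
McMullen~\cite{mcmullen89} to describe the realizations of an abstract
regular polytope up to congruence.
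It depends only on the action of the automorphism group on the
vertices, so we work with a finite group $G$ and a transitive
$G$-set $\Omega$.
The cone is denoted by $\RC(\Omega)$.
It contains a subcone $\RC_{\sigma}(\Omega)$ for each $\sigma$ in the
set $\Irr_{\reals}G$ of characters of simple $\reals G$-modules.
(Section~\ref{sec:real} has the definitions.)

Let $S_{\sigma}$ be a simple module with character $\sigma$, and let
$m_{\sigma}$ be its multiplicity in the permutation module
$\reals\Omega$.
We identify the division algebra
$\D_{\sigma}=\enmo_{\reals G}(S_{\sigma})$ with $\reals$, $\compl$ or
$\quats$, write $A^{*}$ for the conjugate transpose of a matrix $A$
over $\D_{\sigma}$, and put
\[
  P_{\sigma}=\{AA^{*}\mid A\in\mat_{m_{\sigma}}(\D_{\sigma})\}.
\]
Our aim is a simpler proof of the main result of
Ladisch~\cite{ladisch16}.

\begin{mainthm}
  There is an injective $\reals$-linear map
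  \[
    \Phi\colon\prod_{\sigma\in\Irr_{\reals}G}
       \mat_{m_{\sigma}}(\D_{\sigma})\to\mat_{\Omega}(\reals)
  \]
  which maps $\prod_{\sigma}P_{\sigma}$ onto $\RC(\Omega)$ and each
  factor $P_{\sigma}$ onto $\RC_{\sigma}(\Omega)$.
  Thus $\RC(\Omega)$ is the direct product of the subcones
  $\RC_{\sigma}(\Omega)$, and $\RC_{\sigma}(\Omega)\cong P_{\sigma}$.
\end{mainthm}

The product decomposition goes back to McMullen~\cite{mcmullen89}.
The description of the factors is Ladisch's, and it corrected earlier
statements in \cite{mcmullenmonson03} and~\cite{mcmullen14}.
(There is a later account of realization theory in
\cite[Chapter~3]{mcmullen20}, which we have not been able to consult.)

The proof in~\cite{ladisch16} keeps the inner product on
$\reals\Omega$ for which $\Omega$ is orthonormal, and has to fit the
representation theory to it.
It separates the subcones with central idempotents, embeds copies of
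$S_{\sigma}$ isometrically and mutually orthogonally into
$\reals\Omega$, and shows by an eigenvalue argument that adjoints in
$\D_{\sigma}$ are conjugates
\cite[3.2, 3.5 and~3.8]{ladisch16}.
The block diagonalization of invariant symmetric matrices, as used in
optimization and rigidity theory
\cite{gatermannparrilo04,obatanigawa20}, likewise looks for a basis
adapted to both the group and a given inner product.

That inner product, however, does not occur in the definition of
$\RC(\Omega)$.
So we reverse the order: we take an \emph{arbitrary} decomposition of
$\reals\Omega$ into simple modules, and only then choose an inner
product.
The three steps just listed are replaced by a single averaging over a
finite group (Lemma~\ref{l:product}).
Geometrically, we obtain all realizations from a simplex which need
not be regular.

Two ingredients are shared with~\cite{ladisch16}: viewing realizations
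as module homomorphisms, and taking a square root in the endomorphism
ring.
We take the root by polynomial interpolation, as in
\cite[Section~2.3]{bgsv12}.
The closest precedent known to us for giving up orthonormality is a
remark of Gijswijt~\cite[Section~3.1]{gijswijt09}; see also
\cite[Section~2]{lps17}.
Working over $\compl$, he first constructs a $*$-isomorphism from
orthonormal bases, and then notes that other bases suffice to preserve
positive semi-definiteness.
Averaging over a finite group of anticommuting units is also an old
device, familiar from Eckmann's proof of the Hurwitz--Radon
theorem~\cite{eckmann43}.

Section~\ref{sec:real} fixes notation and Section~\ref{sec:structure}
contains the proof.
In Section~\ref{sec:conseq}, which the proof does not need, we recover
the supplements to the theorem found in~\cite{ladisch16}.

\section{Realizations and the permutation module}
\label{sec:real}

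All vector spaces have finite dimension.
Groups and maps act on the right, and maps are composed from left to
right.
A \defemph{realization} is a $G$-equivariant map $R\colon\Omega\to V$,
where $V$ is a euclidean space on which $G$ acts orthogonally.
Its \defemph{inner product matrix} is
\[
  Q(R)=\bigl(\langle\xi R,\eta R\rangle\bigr)_{\xi,\eta\in\Omega}.
\]
The set of all these matrices is $\RC(\Omega)$, and
$\RC_{\sigma}(\Omega)$ consists of those obtained when the module $V$
is a direct sum of copies of $S_{\sigma}$.

From representation theory we use only what is already needed to state
the theorem.
A real representation of a finite group has an invariant inner product
(sum any inner product over the group) and is a direct sum of simple
modules (Maschke).
A homomorphism between simple modules is zero or invertible (Schur).
Hence $\D_{\sigma}$ is a real division algebra, and so it is $\reals$,
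$\compl$ or $\quats$ (Frobenius).

Put
\[
  U_{\sigma}=S_{\sigma}^{m_{\sigma}},\qquad
  U=\bigoplus_{\sigma}U_{\sigma},\qquad
  E=\prod_{\sigma}\mat_{m_{\sigma}}(\D_{\sigma}).
\]
Choose any module isomorphism $\reals\Omega\to U$, and use it to regard
$\Omega$ as a basis of $U$.
A realization $\Omega\to V$ is then the same thing as a
$G$-homomorphism $U\to V$.
An endomorphism of $U$ is a matrix of homomorphisms between its simple
summands, so Schur's lemma gives the following.

\begin{obs}\label{o:schur}
  We have $\enmo_{\reals G}(U)=E$.
  Here $A=(a_{rs})\in\mat_{m_{\sigma}}(\D_{\sigma})$ acts on the rows
  $x\in U_{\sigma}$ by $(xA)_s=\sum_r x_ra_{rs}$, and annihilates
  $U_{\tau}$ for $\tau\neq\sigma$.
\end{obs}

For $A\in E$, we form $A^{*}$ in each factor separately.

\section{The structure of the cone}
\label{sec:structure}

So far $U$ has no inner product, and we now choose one.

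\begin{lemma}\label{l:product}
  There is a $G$-invariant inner product on $U$ such that
  $(xA,y)=(x,yA^{*})$ for all $x,y\in U$ and $A\in E$.
\end{lemma}

\begin{proof}
  The finite group
  $K=\D_{\sigma}\cap\{\pm1,\pm i,\pm j,\pm k\}$
  commutes with $G$ on $S_{\sigma}$.
  Give $S_{\sigma}$ an inner product invariant under $G\times K$.
  Then $(vd,w)=(v,w\overline{d})$ holds for $d\in K$, where
  $\overline{d}=d^{-1}$, and hence for all $d\in\D_{\sigma}$, since
  $K$ spans $\D_{\sigma}$ over $\reals$.
  Declare the simple summands in the definition of $U$ to be
  orthogonal.
  On each $U_{\sigma}$ we get
  \[
    (xA,y)=\sum_{r,s}(x_ra_{rs},\,y_s)
          =\sum_{r,s}(x_r,\,y_s\overline{a_{rs}})
          =(x,yA^{*}).\qedhere
  \]
\end{proof}

\begin{proof}[Proof of the Main Theorem]
  For $X\in E$, define
  \[
    \Phi(X)=\bigl((\xi X,\eta)\bigr)_{\xi,\eta\in\Omega}.
  \]
  This map is linear, and it is injective because $\Omega$ spans $U$.

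  Each $A\in E$ is a realization in $U$, and Lemma~\ref{l:product}
  gives $Q(A)=\Phi(AA^{*})$.
  If $A\in\mat_{m_{\sigma}}(\D_{\sigma})$, this realization takes its
  values in $U_{\sigma}$.
  So $\Phi$ maps $\prod_{\sigma}P_{\sigma}$ into $\RC(\Omega)$ and
  $P_{\sigma}$ into $\RC_{\sigma}(\Omega)$.

  Conversely, let $R\colon U\to V$ be a realization.
  Its adjoint $R^{t}\colon V\to U$ is a $G$-homomorphism, as $G$ acts
  orthogonally on both spaces.
  Thus $X=RR^{t}$ lies in $E$, and $\Phi(X)=Q(R)$.
  The operator $X$ is self-adjoint with non-negative eigenvalues.
  Take a real polynomial $f$ with $f(\lambda)=\sqrt{\lambda}$ at each
  eigenvalue.
  Then $A=f(X)\in E$ is self-adjoint and $A^{2}=X$.
  By Lemma~\ref{l:product} we have $A^{*}=A$, so
  $X=AA^{*}\in\prod_{\sigma}P_{\sigma}$.
  If $V$ is a sum of copies of $S_{\sigma}$, then by Schur's lemma
  $R$, and with it $X$, vanishes on every $U_{\tau}$ with
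  $\tau\neq\sigma$.
  In that case $X\in P_{\sigma}$.
\end{proof}

\begin{remark}
  Transitivity has not been used, so the theorem holds for every
  finite $G$-set.
\end{remark}

\section{Positivity, Wythoff spaces and orthogonality}
\label{sec:conseq}

Fix $\sigma$, and write $m=m_{\sigma}$ and $\D=\D_{\sigma}$.
We first check the alternative description of the factors.

\begin{cor}
  The subcone $\RC_{\sigma}(\Omega)$ is isomorphic to the cone of
  positive semi-definite hermitian $m\times m$ matrices over $\D$.
  In particular, it is closed and convex.
\end{cor}

\begin{proof}
  Every $AA^{*}$ is hermitian and positive semi-definite.
  Conversely, a matrix $X$ with these properties is a self-adjoint
  non-negative operator on the rows $\D^{m}$, with inner product
  $\operatorname{Re}(xy^{*})$.
  As above, $X=f(X)^{2}$ for a real polynomial $f$, and $f(X)$ is
  hermitian.
  So $X\in P_{\sigma}$.
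\end{proof}

Let $\alpha\in\Omega$.
The \defemph{Wythoff space} $W$ consists of the vectors of
$S_{\sigma}$ fixed by the stabilizer of $\alpha$.
The next result identifies $m$ with the essential Wythoff dimension
(cf.~\cite[3.3]{ladisch16}) and makes $\Phi$ explicit.
We keep the inner product on $S_{\sigma}$ from the proof of
Lemma~\ref{l:product}.

\begin{cor}
  We have $\dim_{\D}W=m$.
  Let $w_1,\dotsc,w_m$ be any $\D$-basis of $W$, orthogonal or not.
  Then the formula
  \[
    q_{\alpha g,\alpha h}=\sum_{r,s}(w_r g\,x_{rs},\,w_s h)
    \qquad(g,h\in G)
  \]
  defines an isomorphism $(x_{rs})\mapsto(q_{\xi,\eta})$ from
  $P_{\sigma}$ onto $\RC_{\sigma}(\Omega)$.
\end{cor}

\begin{proof}
  By transitivity, $R\mapsto\alpha R$ is a $\D$-linear bijection from
  $\Hom_{\reals G}(U,S_{\sigma})$ to $W$.
  By Schur's lemma, the $m$ coordinate projections are a $\D$-basis of
  the first space.
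  Hence the coordinates of $\alpha$ in $U_{\sigma}$ are a $\D$-basis
  of $W$.
  After composing $\reals\Omega\to U$ with a suitable invertible
  element of $E$, we may assume that these coordinates are
  $w_1,\dotsc,w_m$.
  The formula is then the definition of $\Phi$.
\end{proof}

The orthogonality relations in \cite[Section~5]{ladisch16} use that
the isomorphism constructed there also respects products and
transposes.
Our $\Phi$ need not respect products, but this can be arranged
afterwards.

\begin{cor}
  For a suitable choice of the isomorphism $\reals\Omega\to U$, the
  map $\Phi$ is an algebra isomorphism from $E$ onto the $G$-invariant
  matrices in $\mat_{\Omega}(\reals)$, and $\Phi(X^{*})=\Phi(X)^{t}$.
\end{cor}

\begin{proof}
  The identity matrix is the inner product matrix of the regular
  simplex, so it equals $\Phi(BB^{*})=Q(B)$ for some $B\in E$.
  Thus $B$ carries the basis $\Omega$ to an orthonormal basis of $U$.
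  After composing $\reals\Omega\to U$ with $B$, the basis $\Omega$
  itself is orthonormal, and $\Phi(X)$ is the matrix of $X$ in this
  basis.
  Now apply Observation~\ref{o:schur} and Lemma~\ref{l:product}.
\end{proof}

\end{document}
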